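\documentclass{article}

\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all,cmtip]{xy}

\title{A short construction of a non-embeddable box space of the free group without expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem*{thm}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\girth}{\operatorname{girth}}
\newcommand{\norm}[1]{\left\|#1\right\|}

\begin{document}

\maketitle

\begin{abstract}
Delabie and Khukhro proved that the free group $F_3$ has a box space which admits no coarse embedding into a Hilbert space and contains no weakly embedded expander. We give a short and elementary proof. The filtration is built by alternately taking the subgroup generated by squares and intersecting with the kernel of a map onto $\SL_3(\Fp)$, for a large prime $p$. The main spectral estimate comes from the fact that closed walks in a cover project to closed walks in the base. The only outside input is the classical expansion of the groups $\SL_3(\Fp)$, whose proof we recall in a brief appendix.
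\end{abstract}

\section{Introduction}

Let $G$ be a group with a fixed finite generating set. A \emph{filtration} of $G$ is a decreasing sequence $(M_i)$ of normal subgroups of finite index with $\bigcap_i M_i=\{1\}$.

\begin{definition}
The box space $\Box_{M_i}G$ is the set $\bigsqcup_i G/M_i$, with a metric that restricts to the word metric on each $G/M_i$ and keeps any two of these pieces at a distance no smaller than either of their diameters.
\end{definition}

We are concerned with two kinds of embedding.

\begin{definition}
A map $\varphi$ between metric spaces is a coarse embedding if
\[\rho_-(d(x,y))\le d(\varphi(x),\varphi(y))\le\rho_+(d(x,y))\]
for all $x,y$, where $\rho_\pm\colon[0,\infty)\to[0,\infty)$ are non-decreasing and tend to infinity.
\end{definition}

\begin{definition}
Maps $f_n\colon X_n\to Y$ from finite metric spaces to a metric space form a weak embedding if they have a common Lipschitz constant and, for each $r>0$,
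\[\max_{x\in X_n}\frac{|f_n^{-1}(B(f_n(x),r))|}{|X_n|}\longrightarrow 0 .\]
\end{definition}

A space into which an expander weakly embeds has no coarse embedding into a Hilbert space, a fact exploited by Gromov in \cite{Gro}. Tessera \cite{Tes} showed that non-embeddability is characterized by a wider class of obstructions, the generalized expanders. Arzhantseva and Tessera \cite{AT} then found non-embeddable box spaces of semidirect and wreath products that contain no weakly embedded expander. They asked for an example of large girth, in particular for a box space of a free group. Delabie and Khukhro supplied one.

\begin{thm}[Delabie--Khukhro \cite{DK}]
The free group $F_3$ has a filtration $(M_i)$ such that $\Box_{M_i}F_3$ has no coarse embedding into a Hilbert space and no expander sequence weakly embeds into $\Box_{M_i}F_3$.
\end{thm}

Their example has since been used in work on warped cones \cite{Saw} and on the coarse Baum--Connes conjecture \cite{DWY}. The original proof is the only one we know of in the literature. It intersects two sequences of subgroups, one coming from the Ramanujan graphs of \cite{LPS} at prime power level, the other from homology covers. Most of the work goes into a uniform bound on the new eigenvalues of the resulting quotients. This is obtained by comparing a trace with a multiplicity, a method due to Sarnak and Xue \cite{SX}. The trace is estimated by counting integer quaternions, and the multiplicity by classifying the irreducible representations of groups of triangular matrices over $\Z/q^n\Z$. Expanders are excluded using the embedding theorem for homology covers \cite{AGS,Kh} and a result on extensions \cite[Proposition 2]{AT}.

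We keep from \cite{DK} the idea of intersecting the two kinds of subgroups and the use of the Sarnak--Xue method. Three changes make the proof short.
\begin{itemize}
\item The trace on a cover is at most the degree of the cover times the trace on the base. Any spectral gap on the base therefore suffices, and there is no arithmetic counting.
\item We use a new prime at each step. The quotient is then a direct product, and the multiplicity bound comes from conjugating one matrix to its powers.
\item We do not embed the homology covers. It is enough that the covering map factors through a Hamming cube, which is a parity count.
\end{itemize}

\subsection*{Overview}

Write $\Theta(N)$ for the subgroup generated by the squares in $N$, and $N_p$ for the kernel of a standard surjection $F_3\to\SL_3(\Fp)$ defined in Section \ref{Cong}. Our filtration is
\begin{equation}\label{filtration}
M_0=F_3,\qquad M_{i+1}=\Theta(M_i)\cap N_{p_i},\qquad\text{where $p_i\ge 9\,[F_3:\Theta(M_i)]^2$ is any prime.}
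\end{equation}
Each step gives the following quotient maps.
\[\xymatrix{
F_3/M_i & F_3/\Theta(M_i)\ar[l] & F_3/M_{i+1}\ar[l]\ar[r] & \SL_3(\mathbb{F}_{p_i})
}\]
The maps to the left exclude expanders. The map to the right is a covering of small degree compared with $p_i$, and this prevents a coarse embedding. Section \ref{Criteria} gives a criterion for each of the two conclusions, Section \ref{Subgroups} describes the subgroups, and Section \ref{Box} contains the spectral estimate and the proof of the Main Theorem.

\section{Expanders and coarse embeddings}\label{Criteria}

Fix a free basis $S$ of $F_3$. The letters $K,M,N$ always denote normal subgroups of finite index in $F_3$. The Cayley graph of $G=F_3/N$ has one edge from $x$ to $xs$ for each $(x,s)\in G\times S$. Loops and multiple edges are allowed, and edges may be traversed in either direction. Let $\girth(N)$ be the least length of a non-trivial element of $N$.

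If $M\le N$ and $\pi\colon F_3/M\to F_3/N$ is the quotient map, then
\begin{equation}\label{sparse}
u\ne v,\quad \pi(u)=\pi(v)\qquad\Longrightarrow\qquad d(u,v)\ge\girth(N),
\end{equation}
because the label of any path from $u$ to $v$ lies in $N\setminus M$.

\subsection{Generalized expanders}

The Laplacian of $G=F_3/N$ acts on the complex space $\ell^2(G)$ by
\[\Delta_Gf(x)=\sum_{s\in S}\bigl(2f(x)-f(xs)-f(xs^{-1})\bigr),\qquad\text{so that}\qquad
\langle\Delta_Gf,f\rangle=\sum_{x\in G}\sum_{s\in S}|f(xs)-f(x)|^2 .\]
It is self-adjoint and positive. It commutes with left translations, so each of its eigenspaces is a representation of $G$. The following is a version of \cite[Proposition 2.3]{DK} for a single group element.

\begin{proposition}\label{Poincare}
Let $z\in G$ and $\varepsilon>0$. Suppose that $z$ acts trivially on every eigenspace of $\Delta_G$ with eigenvalue less than $\varepsilon$. Then for every $L$-Lipschitz map $\varphi$ from $G$ to a Hilbert space there is $x\in G$ with
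\[\norm{\varphi(zx)-\varphi(x)}^2\le 12L^2/\varepsilon .\]
\end{proposition}

\begin{proof}
Given $f\in\ell^2(G)$, let $f'$ be its projection to the sum of the eigenspaces with eigenvalue at least $\varepsilon$. As $z$ fixes $f-f'$,
\[\sum_x|f(zx)-f(x)|^2\le4\norm{f'}^2\le\frac4\varepsilon\langle\Delta_Gf,f\rangle=\frac4\varepsilon\sum_x\sum_{s\in S}|f(xs)-f(x)|^2 .\]
Summing over the coordinates of $\varphi$ in an orthonormal basis gives $\sum_x\norm{\varphi(zx)-\varphi(x)}^2\le\frac4\varepsilon\cdot3|G|L^2$.
\end{proof}

\subsection{Expanders in finite covers}

Let $k,h>0$. A finite graph $X$ is a \emph{$(k,h)$-expander} if its degrees are at most $k$ and $|\partial U|\ge h|U|$ for every set $U$ of at most $|X|/2$ vertices. Here $\partial U$ is the set of edges between $U$ and its complement. Such a graph is connected. An \emph{expander sequence} is a sequence of $(k,h)$-expanders, with $k$ and $h$ fixed, whose sizes tend to infinity. We recall a standard inequality.

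\begin{lemma}\label{L1}
If $X$ is a $(k,h)$-expander and $\psi\colon X\to(\Z^n,\norm{\cdot}_1)$ is $L$-Lipschitz, then
\[\frac1{|X|^2}\sum_{x,y\in X}\norm{\psi(x)-\psi(y)}_1\le\frac{kL}h .\]
\end{lemma}

\begin{proof}
A set $U\subseteq X$ separates $2|U||X\setminus U|\le\frac{2|X|}h|\partial U|$ ordered pairs of vertices. Summing over the level sets $U=\{x:\psi_j(x)>a\}$, where $1\le j\le n$ and $a\in\Z$, we get
\[\sum_{x,y\in X}\norm{\psi(x)-\psi(y)}_1\le\frac{2|X|}h\sum_{\text{edges }xy}\norm{\psi(x)-\psi(y)}_1\le\frac{2|X|}h\cdot\frac{k|X|}2\cdot L.\qedhere\]
\end{proof}

We apply this twice, first in a quotient and then in a fibre. This scheme is taken from \cite[Proposition 2]{AT}, and the use of \eqref{sparse} in the fibre from \cite[Proposition 2.4]{DK}.

\begin{proposition}\label{NoExp}
For all $k,h,L>0$ there are $\delta,R>0$ with the following property. Let $M\le N$ with $\girth(N)>R$, and let $\pi\colon F_3/M\to F_3/N$ be the quotient map. Suppose that for some $n$ there is a map $c\colon F_3/M\to\Z^n$ with
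\begin{equation}\label{cube}
d(\pi(u),\pi(v))\le\norm{c(u)-c(v)}_1\le d(u,v)\qquad\text{for all }u,v\in F_3/M .
\end{equation}
Then every $L$-Lipschitz map $f$ from a $(k,h)$-expander $X$ to $F_3/M$ has a fibre with more than $\delta|X|$ points.
\end{proposition}

\begin{proof}
Put $C=kL/h$, $\delta=7^{-2C}/6$ and $R=C/\delta^2$. By \eqref{cube} and Lemma \ref{L1} applied to $c\circ f$, the average of $d(\pi f(x),\pi f(y))$ over $x,y\in X$ is at most $C$. Hence, for some $x$, the map $\pi f$ sends at least half of $X$ into the ball of radius $2C$ about $\pi f(x)$. This ball has at most $7^{2C}$ points, so $\pi f$ has a fibre $Z$ with $|Z|\ge3\delta|X|$.

Suppose that all fibres of $f$ have at most $\delta|X|$ points. The set $Z$ is a union of such fibres. Collecting them one at a time, we obtain a union of fibres $Z_1\subseteq Z$ with $\delta|X|\le|Z_1|\le2\delta|X|$. Then $Z_2=Z\setminus Z_1$ also has at least $\delta|X|$ points. The integer-valued function $\psi(y)=d(f(y),f(Z_1))$ is $L$-Lipschitz, vanishes on $Z_1$, and exceeds $R$ on $Z_2$ by \eqref{sparse}. Lemma \ref{L1} now gives $\delta^2R<C$, a contradiction.
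\end{proof}

\section{Two kinds of subgroups of the free group}\label{Subgroups}

\subsection{Congruence subgroups}\label{Cong}

Let $p$ be a prime. For $i\ne j$, let $e_{ij}\in\SL_3(\Fp)$ be the identity matrix with an extra $1$ in position $(i,j)$. These six matrices have order $p$ and generate $\SL_3(\Fp)$. Since $[e_{ij},e_{jl}]=e_{il}$ for distinct $i,j,l$, the matrices $e_{12},e_{23},e_{31}$ already generate. Sending the three elements of $S$ to them defines a surjection $F_3\to\SL_3(\Fp)$, and $N_p$ denotes its kernel.

These quotients are the classical expanders arising from property (T) for $\SL_3(\Z)$; see \cite[Sections 4.2 and 6.1]{BHV}, or Appendix \ref{App} for a direct proof.

\begin{theorem}[Kazhdan \cite{Kaz}, Margulis \cite{Mar}]\label{gap}
There is $\lambda>0$ such that, for every prime $p$, the eigenvalue $0$ of $\Delta_{F_3/N_p}$ is simple and all other eigenvalues are at least $\lambda$.
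\end{theorem}

We fix this $\lambda$ from now on.

\begin{lemma}\label{product}
If $p>[F_3:K]$, then the natural map $F_3/(K\cap N_p)\to\SL_3(\Fp)\times F_3/K$ is an isomorphism.
\end{lemma}

\begin{proof}
The map is injective, and its image projects onto $F_3/K$. Let $m=[F_3:K]$. The $m$th powers of the elements of $S$ are sent to $(e_{12}^m,1)$, $(e_{23}^m,1)$ and $(e_{31}^m,1)$. These generate $\SL_3(\Fp)\times\{1\}$, since $m$ is invertible modulo $p$.
\end{proof}

\subsection{Homology covers}

The subgroup $\Theta(N)=\langle g^2:g\in N\rangle$ is characteristic in $N$, hence normal in $F_3$. It has finite index, since $N/\Theta(N)$ is finitely generated of exponent $2$. The Cayley graph of $F_3/\Theta(N)$ is the $\Z/2$-homology cover of that of $F_3/N$. The coordinates of the map $c$ below are the walls introduced by Arzhantseva, Guentner and \v{S}pakula \cite{AGS}.

\begin{lemma}\label{homology}
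If $M\le\Theta(N)$, then there is a map $c$ satisfying \eqref{cube}, and $\girth(M)>\girth(N)$.
\end{lemma}

\begin{proof}
Let $E$ be the edge set of the Cayley graph of $F_3/N$. A word $w$ labels a path in this graph starting at $1$. Let $c(w)\in\{0,1\}^E$ record, modulo $2$, how often the path uses each edge. Free cancellation does not change $c(w)$, so $c$ is defined on $F_3$. For $g\in N$ the path is closed, and so $c(gw)\equiv c(g)+c(w)\pmod 2$. In particular $c(g^2w)=c(w)$, so $c$ descends to $F_3/\Theta(N)$ and hence defines a map on $F_3/M$.

Moving along an edge of $F_3/M$ changes one coordinate of $c$, which gives the second inequality in \eqref{cube}. For the first, assume that $\pi(u)\ne\pi(v)$, and project a path from $u$ to $v$ to $F_3/N$. The coordinates in which $c(u)$ and $c(v)$ differ are the edges used an odd number of times by the projected path. They form a subgraph whose vertices of odd degree are exactly $\pi(u)$ and $\pi(v)$. Each component of a finite graph has an even number of vertices of odd degree, so this subgraph connects $\pi(u)$ to $\pi(v)$. It therefore has at least $d(\pi(u),\pi(v))$ edges.

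Finally, let $w$ be any shortest non-trivial element of $N$, written as a reduced word. No proper non-empty subword of $w$ lies in $N$, so its path is a simple cycle and uses each of its edges once. Thus $c(w)\ne0=c(1)$, and $w\notin M$.
\end{proof}

\subsection{Representation theory}

We need only the following well-known bound.

\begin{lemma}\label{dimension}
A finite-dimensional complex representation of $\SL_3(\Fp)$ in which $e_{12}$ acts non-trivially has dimension at least $p-1$.
\end{lemma}

\begin{proof}
As $e_{12}$ has order $p$, one of its eigenvalues is a primitive $p$th root of unity $\zeta$. For $1\le a\le p-1$, the matrix $\operatorname{diag}(a,1,a^{-1})$ conjugates $e_{12}$ to $e_{12}^a$. Hence $\zeta,\zeta^2,\dots,\zeta^{p-1}$ are all eigenvalues of $e_{12}$.
\end{proof}

\section{The box space}\label{Box}

We begin by comparing closed walks in a cover with closed walks in its base.

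\begin{lemma}\label{trace}
If $M\le N$ and $t\ge0$, then $\tr\exp(-t\Delta_{F_3/M})\le[N:M]\,\tr\exp(-t\Delta_{F_3/N})$.
\end{lemma}

\begin{proof}
Let $w_n(N)$ be the number of words of length $n$ in $S\cup S^{-1}$, reduced or not, that represent an element of $N$. Write $\Delta_{F_3/N}=6I-T$, where $T$ is the adjacency operator. Every diagonal entry of $T^n$ equals $w_n(N)$, so
\[\tr\exp(-t\Delta_{F_3/N})=[F_3:N]\;e^{-6t}\sum_{n\ge0}\frac{t^n}{n!}\,w_n(N).\]
The same formula holds for $M$, and $w_n(M)\le w_n(N)$.
\end{proof}

The next result takes the place of the eigenvalue estimate in \cite[Section 4]{DK}. What matters is that the bound $\lambda/16$ is independent of $K$, although the spectral gap of $G$ may be arbitrarily small.

\begin{theorem}\label{relgap}
Let $m=[F_3:K]$, let $p\ge9m^2$ be prime, and let $G=F_3/(K\cap N_p)$. Then the kernel of $G\to F_3/K$ contains an element $z\ne1$ that acts trivially on every eigenspace of $\Delta_G$ with eigenvalue less than $\lambda/16$.
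\end{theorem}

\begin{proof}
By Lemma \ref{product} we may identify $G$ with $\SL_3(\Fp)\times F_3/K$. Take $z=(e_{12},1)$, and suppose that $z$ acts non-trivially on the eigenspace of an eigenvalue $\mu$. By Lemma \ref{dimension}, $\mu$ has multiplicity at least $p-1$. Put $t=8(\log p)/\lambda$. Lemma \ref{trace}, Theorem \ref{gap} and the bound $|\SL_3(\Fp)|\le p^8$ give
\[(p-1)e^{-t\mu}\le\tr\exp(-t\Delta_G)\le m\,\tr\exp(-t\Delta_{F_3/N_p})\le m\bigl(1+p^8e^{-t\lambda}\bigr)=2m .\]
Therefore
\[p^{8\mu/\lambda}=e^{t\mu}\ge\frac{p-1}{2m}\ge\frac p{3m}\ge p^{1/2},\]
that is, $\mu\ge\lambda/16$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Define $(M_i)$ by \eqref{filtration} and put $G_i=F_3/M_i$. The $M_i$ are nested, normal and of finite index. By Lemma \ref{homology} their girths strictly increase. Hence $\girth(M_i)\to\infty$, the sequence $(M_i)$ is a filtration, and $\operatorname{diam}G_i\to\infty$.

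\medskip\noindent\emph{There is no coarse embedding.}
Suppose that $\varphi$ is a coarse embedding of $\Box_{M_i}F_3$ into a Hilbert space, with control functions $\rho_\pm$. Its restriction to each connected graph $G_{i+1}$ is $\rho_+(1)$-Lipschitz. Let $z\in G_{i+1}$ be given by Theorem \ref{relgap} with $K=\Theta(M_i)$ and $p=p_i$. Proposition \ref{Poincare} provides $x\in G_{i+1}$ with
\[\norm{\varphi(zx)-\varphi(x)}^2\le192\,\rho_+(1)^2/\lambda .\]
The points $x$ and $zx$ are distinct and have the same image in $G_i$, so $d(x,zx)\ge\girth(M_i)$ by \eqref{sparse}. Thus $\rho_-(\girth(M_i))$ is bounded independently of $i$, which is impossible.

\medskip\noindent\emph{There is no weakly embedded expander.}
Fix $k,h,L>0$, and take $\delta$ and $R$ from Proposition \ref{NoExp}. Choose $i_0\ge0$ so that $\girth(M_{i-1})>R$ and $\operatorname{diam}G_i>L$ for all $i>i_0$. Let $Y_0$ be the finite set $\bigsqcup_{i\le i_0}G_i$. Consider an $L$-Lipschitz map $f$ from a $(k,h)$-expander $X$ to the box space.

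If $f(X)\subseteq Y_0$, then some fibre of $f$ has at least $|X|/|Y_0|$ points. Otherwise $f(X)$ meets some $G_i$ with $i>i_0$. This piece is at distance greater than $L$ from all the others and $X$ is connected, so $f(X)\subseteq G_i$. By Lemma \ref{homology}, Proposition \ref{NoExp} applies to $M_i\le M_{i-1}$, and some fibre of $f$ has more than $\delta|X|$ points. In both cases a single fibre contains a proportion at least $\min(\delta,1/|Y_0|)$ of $X$. This bound is independent of $X$ and $f$, so no sequence of such maps is a weak embedding.
\end{proof}

\section{Questions and remarks}

\begin{itemize}
\item The proof works for $F_r$ with any $r\ge2$. Send one generator to $e_{12}$, a second to the permutation matrix of a $3$-cycle, and any others to $1$. Then $e_{12},e_{23},e_{31}$ are the images of fixed words of length at most $3$. Theorem \ref{gap} therefore holds with a smaller constant, and in Lemma \ref{product} one takes the $m$th powers of these words. Elsewhere only numerical constants change.

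\item We have $M_i\ge\Theta(M_i)\ge M_{i+1}$, and $\Box_{\Theta(M_i)}F_3$ does embed coarsely into a Hilbert space by the argument of \cite{AGS}. This recovers the observation in \cite[Section 5]{DK} that two interlaced filtrations can differ as regards embeddability.

\item The absence of weakly embedded expanders holds for every filtration with $M_{i+1}\le\Theta(M_i)$. The size of the primes matters only in Theorem \ref{relgap}, where the condition $p\ge(3m)^{1+a}$, for a fixed $a>0$, gives the bound $\lambda a/(8+8a)$ by the same computation. How slowly can the primes grow while the box space remains non-embeddable?
\end{itemize}

\appendix

\section{Expansion of $\SL_3(\Fp)$}\label{App}

For completeness we prove Theorem \ref{gap}. The argument is that of Burger \cite{Bur} and Shalom \cite{Sha}, which becomes easier over a field.

Let $\SL_3(\Fp)$ act on $\ell^2(\SL_3(\Fp))$ by right translations. Let $v$ be a unit vector orthogonal to the constants, and put $\eta=4\langle\Delta v,v\rangle^{1/2}$. We must bound $\eta$ below independently of $p$ and $v$, and may assume that $\eta\le1$. The three generators move $v$ by at most $\eta/4$. The other $e_{ij}$ are commutators of these, so $\norm{e_{ij}v-v}\le\eta$ for all $i\ne j$.

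Let $\omega=\exp(2\pi\sqrt{-1}/p)$. For $(a,b)\in\Fp^2$, let $W_{a,b}$ be the subspace on which the commuting matrices $e_{13}$ and $e_{23}$ act by $\omega^a$ and $\omega^b$. The squared norms of the components of $v$ in these subspaces define a probability measure $\nu$ on $\Fp^2$. By the commutator relations, $e_{21}^{-1}$ and $e_{12}^{-1}$ permute the subspaces according to $\alpha(a,b)=(a+b,b)$ and $\beta(a,b)=(a,a+b)$. Hence applying $\alpha^{\pm1}$ or $\beta^{\pm1}$ to a set changes its measure by at most $2\eta$.

Let $B$ be the set of integer points with $|a|,|b|<p/4$, viewed in $\Fp^2$. On its complement $B^c$ we have $|\omega^a-1|^2+|\omega^b-1|^2\ge2$, so
\[\nu(B^c)\le\tfrac12\bigl(\norm{e_{13}v-v}^2+\norm{e_{23}v-v}^2\bigr)\le\eta^2\le\eta .\]
Split $B\setminus\{0\}$ into $B_+$ and $B_-$ according to whether the slope $b/a$ lies in $[0,\infty)$ or in $[-\infty,0)$, counting $a=0$ as slope $-\infty$. The points of $\alpha B_+$ have slopes in $[0,1)$ and those of $\beta B_+$ have slopes in $[1,\infty)$. All coordinates involved are less than $p/2$ in absolute value, so reduction modulo $p$ identifies no two of these points. Thus $\alpha B_+$ and $\beta B_+$ are disjoint subsets of $B_+\cup B^c$. This gives $2\nu(B_+)-4\eta\le\nu(B_+)+\eta$, that is, $\nu(B_+)\le5\eta$. The same argument with $\alpha^{-1}$ and $\beta^{-1}$, which produce slopes in $[-1,0)$ and $[-\infty,-1)$, gives $\nu(B_-)\le5\eta$.

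So $\nu(\Fp^2\setminus\{0\})\le11\eta$, and every power of $e_{13}$ moves $v$ by at most $2\sqrt{11\eta}$. Permuting the indices, the same holds for the powers of every $e_{ij}$. By Gaussian elimination, each $g\in\SL_3(\Fp)$ is a product of at most ten such powers: four row operations suffice for each of the first two columns, and two for the last. Hence $\norm{gv-v}\le20\sqrt{11\eta}$ for all $g$. The average of $gv$ over the group is $0$, so $1\le20\sqrt{11\eta}$ and $\eta\ge1/4400$.\qed

\end{document}
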